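\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\operatorname{Po}}

\title{A single relation for Poisson process convergence with applications to
nearest neighbor balls and Voronoi tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pianoforte and Schulte characterized convergence to a Poisson process by
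infinitely many relations between the probabilities of consecutive values of the
point counts. We show that the first relation, between the probabilities of one
point and of no point, suffices under a one-sided first moment bound or if no
multiple points form in the limit. We also find the sharp rate at which this
relation controls the total variation distance of the counts. As applications, we
prove the Poisson limit theorem for large nearest neighbor balls for every
density, which solves a problem of Gy\"orfi, Henze and Walk, and we treat small
circumscribed radii of Voronoi cells for discontinuous densities.
\end{abstract}

\section{Introduction and main results}

Let $\xi$ be a point process and let $\lambda$ be a measure on the same space.
The count $\xi(B)$ is Poisson distributed with mean $\lambda(B)$ exactly when all
the numbers
\begin{equation}\label{eq:Delta}
\Delta_k(\xi,B)=k\BP(\xi(B)=k)-\lambda(B)\BP(\xi(B)=k-1),\qquad k\in\N,
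\end{equation}
vanish. Pianoforte and Schulte \cite[Theorem 1.1]{PS} proved that, for non-atomic
$\lambda$, a tight sequence $\xi_n$, $n\in\N$, converges to a Poisson process
with intensity measure $\lambda$ if and only if $\Delta_k(\xi_n,B)\to0$ for
\emph{every} $k\in\N$ and all $B$ in a suitable class. For a fixed set $B$, none
of these relations follows from the others. We show that this changes when $B$
varies: once multiple points are excluded, the relation for $k=1$ implies all the
others. The reason is that a finely scattered random subset of $B$ acts on $\xi$
like an independent thinning. Averaging \eqref{eq:Delta} over such subsets turns
it into a differential equation for the generating function of $\xi(B)$.

The closest classical results are the theorem of R\'enyi \cite{Renyi} and
Kallenberg's criterion \cite[Proposition 16.17]{Kal}, for which one has to show
that the void probabilities equal, or tend to, $e^{-\lambda(B)}$. In our
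criterion, as in that of \cite{PS}, two probabilities are compared and neither
has to be computed. The same is true of the Mecke equation
\cite[Theorem 4.1]{LP} and of Stein's method (see e.g.\
\cite{AGG,BB,BSY,Otto,PS2,SST}), but these use test functions involving any
number of points. For a different characterization of the Poisson process through
thinnings we refer to \cite{Nehring}.

We work in the setting of \cite{PS}. Thus $S$ is a locally compact second
countable Hausdorff space, $\hS$ is the class of its relatively compact Borel
sets, and point processes are random locally finite counting measures on $S$.
Convergence in distribution refers to the vague topology. A point process is
simple if almost surely all its atoms have mass one, and a limit point of a
sequence is a limit in distribution of a subsequence. Throughout, $\lambda$ is a
non-atomic locally finite measure on $S$ and $\gamma$ is a Poisson process with
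intensity measure $\lambda$. We fix a class
\[
\cU\subset\{B\in\hS:\lambda(\partial B)=0\}
\]
which is \emph{separating}: whenever a compact set $K$ lies in an open set $V$,
some $B\in\cU$ satisfies $K\subset B\subset V$. The class used in \cite{PS},
namely the open sets of a ring containing a topological basis, is of this kind.

\begin{theorem}\label{thm:main}
Let $\xi_n$, $n\in\N$, be point processes such that $\xi_n(B)$, $n\in\N$, is
tight for every $B\in\cU$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\xi_n$ converges in distribution to $\gamma$.
\item[(ii)] For all $B\in\cU$,
\begin{equation}\label{eq:first}
\lim_{n\to\infty}\big(\BP(\xi_n(B)=1)-\lambda(B)\BP(\xi_n(B)=0)\big)=0
\end{equation}
and
\begin{equation}\label{eq:mean}
\limsup_{n\to\infty}\BE\big[\xi_n(B)\one\{\xi_n(B)\le\ell\}\big]\le\lambda(B),
\qquad \ell\in\N.
\end{equation}
\item[(iii)] Relation \eqref{eq:first} holds for all $B\in\cU$, and every limit
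point of the sequence is simple.
\end{itemize}
If $\lambda(S)=\infty$, they are also equivalent to:
\begin{itemize}
\item[(iv)] For some $k\in\N$, $\Delta_k(\xi_n,B)\to0$ for all $B\in\cU$, and
every limit point is simple and has almost surely at least $k-1$ points.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:mean}
Tightness is necessary for (i), and the expectation in \eqref{eq:mean} is at most
$\lambda(B)+\sum_{k\le\ell}\Delta_k(\xi_n,B)$. Hence Theorem \ref{thm:main}
contains \cite[Theorem 1.1]{PS}. Both tightness and \eqref{eq:mean} follow from
$\limsup_n\BE[\xi_n(B)]\le\lambda(B)$, which holds in all applications in
\cite{PS}. In that case \eqref{eq:first} is the only condition left.
\end{remark}

\begin{remark}\label{rem:sharp}
Constant sequences show that the side conditions are needed. Let $\lambda\ne0$.
\begin{itemize}
\item[a)] If $\gamma'$ is an independent copy of $\gamma$, then
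$\gamma+(\ell+1)\gamma'$ has $\Delta_1\equiv\dots\equiv\Delta_\ell\equiv0$. So
tightness and finitely many relations are never enough.
\item[b)] Let $k\ge2$. Then $\Delta_k\equiv0$ for the null measure, for $k+1$
times a Poisson process with intensity measure $\lambda/(k+1)$ and, if
$\lambda(S)<\infty$, for $\gamma$ conditioned on $\gamma(S)\ge k-1$. So in (iv)
one cannot drop the bound on the number of points, replace simplicity by
\eqref{eq:mean}, or allow $\lambda(S)<\infty$.
\item[c)] If $\lambda=\delta_x$ were admitted, the process equal to $0$ or
$\delta_x$ with probability $1/2$ each would satisfy (ii) and (iii).
\end{itemize}
\end{remark}

The criterion of \cite{PS} gives no rates. In \cite[Theorem 1.3]{PS2} the same
authors obtained a bound for the total variation distance
$d_{TV}(X,Y)=\sup_E|\BP(X\in E)-\BP(Y\in E)|$ which yields
$d_{TV}(\xi(B),\gamma(B))\le\sum_{k\ge1}|\Delta_k(\xi,B)|$. Our second result
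shows that the first term of this series, taken over the subsets of $B$, gives an
almost linear bound, and it identifies the loss. Fix $B\in\hS$ with
$\lambda(B)>0$, and let $\mathcal P_\varepsilon$ be the class of point processes
$\xi$ with
\[
\BE[\xi(B)]\le\lambda(B)+\varepsilon\qquad\text{and}\qquad
|\Delta_1(\xi,A)|\le\varepsilon\quad\text{for all Borel sets }A\subset B.
\]
These processes need not be simple or have higher moments.

\begin{theorem}\label{thm:rate}
Put $\kappa=\log(3+2\sqrt2)$ and $L=\log(1/\varepsilon)$. As $\varepsilon\to0$,
\begin{equation}\label{eq:rate}
\sup_{\xi\in\mathcal P_\varepsilon}d_{TV}(\xi(B),\gamma(B))
=\varepsilon\exp\Big((\kappa+o(1))\frac{L}{\log L}\Big).
\end{equation}
Moreover, for fixed $m\in\N$ and uniformly in $\xi\in\mathcal P_\varepsilon$ and
disjoint Borel sets $B_1,\dots,B_m\subset B$,
\begin{equation}\label{eq:fdd}
d_{TV}\big((\xi(B_i))_{i\le m},(\gamma(B_i))_{i\le m}\big)
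\le\varepsilon\exp\Big((2\kappa+o(1))\frac{L}{\log L}\Big).
\end{equation}
\end{theorem}

Both right-hand sides are $\varepsilon^{1-o(1)}$. By \eqref{eq:rate}, no bound of
the form $C\varepsilon L^C$ is possible.

We turn to point processes built from Poisson or binomial input on a measurable
space $Y$. Either $\zeta_t=\hat\zeta_t$ is a Poisson process on $Y$ with
$\sigma$-finite intensity measure $K_t$, or $t\in\N$ and $\zeta_t$ and
$\hat\zeta_t$ consist of $t$ and $t-1$ independent points with distribution
$K_t/t$. For measurable sets $U_t\subset Y$ and measurable $S$-valued maps $g_t$
let
\begin{equation}\label{eq:xi}
\xi_t=\sum_{x\in\zeta_t\cap U_t}\delta_{g_t(x,\zeta_t)}.
\end{equation}
We assume that $\xi_t$ is locally finite and write $M_t$ for its intensity
measure.

\begin{theorem}\label{thm:input}
Suppose that $\limsup_{t\to\infty}M_t(B)\le\lambda(B)$ for all $B\in\cU$. Then
$\xi_t$ converges in distribution to $\gamma$ if and only if, for all $B\in\cU$,
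\begin{multline}\label{eq:input}
\int_{U_t}\BP\big(g_t(x,\hat\zeta_t+\delta_x)\in B,\
g_t(y,\hat\zeta_t+\delta_x)\notin B\text{ for all }y\in\hat\zeta_t\cap U_t\big)
\,dK_t(x)\\
-\lambda(B)\BP(\xi_t(B)=0)\longrightarrow0\qquad\text{as }t\to\infty.
\end{multline}
\end{theorem}

In \cite[Theorem 1.4]{PS} it is assumed that $M_t(B)\to\lambda(B)$, and there is
one condition for each $m\in\N_0$. Condition \eqref{eq:input} is the one for
$m=0$, so all the others are redundant.

Section \ref{sec:appl} revisits the two geometric examples of \cite{PS}, whose
stationary versions go back to \cite{CC}. In Subsection \ref{sec:nn} we consider
large $m$-th nearest neighbor balls. For $m=1$ their radii are twice the inradii
of the Voronoi cells. Poisson limits were obtained under conditions on the
density in \cite{BSY,CHO,GHW,Otto,PS}, and Gy\"orfi, Henze and Walk
\cite[Remark 1]{GHW} posed the problem of removing all such conditions for $m=1$.
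We do so for every $m$. In Subsection \ref{sec:circ} we consider small
circumscribed radii. For discontinuous densities only upper and lower bounds are
given in \cite{PS}, and we replace them by the exact limit. Both results cover
binomial as well as Poisson input. The main results are proved first, in Section
\ref{sec:proofs}.

\section{Proofs of the main results}\label{sec:proofs}

We use three standard facts. A sequence of point processes is relatively compact
in distribution if its counts are tight for every set in $\hS$
\cite[Lemma 16.15]{Kal}. If $\xi_n$ converges in distribution to $\xi$, then so
does $\xi_n(B)$ to $\xi(B)$ for $B\in\hS$ with $\xi(\partial B)=0$ a.s.\
\cite[Theorem 16.16]{Kal}. Finally, by R\'enyi's theorem \cite[Theorem 6.10]{LP},
a simple point process $\xi$ with $\BP(\xi(A)=0)=e^{-\lambda(A)}$ for all
$A\in\hS$ is distributed as $\gamma$. We write $\Po(a)$ for a Poisson random
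variable with mean $a$.

The first lemma transfers information from $\cU$ to all of $\hS$, even if the
limit charges the boundaries of the sets in $\cU$.

\begin{lemma}\label{lem:transfer}
Let $\xi_n$ converge in distribution to $\xi$. For $A\in\hS$ and $\delta>0$ there
is a set $B\in\cU$ with $|\lambda(B)-\lambda(A)|\le\delta$ and
$\limsup_n d_{TV}(\xi_n(B),\xi(A))\le\delta$.
\end{lemma}

\begin{proof}
Let $V_0\in\hS$ be open with $A\subset V_0$. The finite measure
\[
\nu=\lambda(\cdot\cap V_0)+\BE\big[\xi(\cdot\cap V_0)/(1+\xi(V_0))\big]
\]
is regular. So there are increasing compact sets $K_j$ and decreasing open sets
$V_j$ with $K_j\subset A\subset V_j\subset V_0$ and $\nu(V_j\setminus K_j)\to0$.
Then $\xi(V_j\setminus K_j)\to0$ a.s., and we can fix $j$ such that
$\lambda(V_j\setminus K_j)\le\delta$ and
$\BP(\xi(V_j\setminus K_j)>0)\le\delta$. Since $S$ is locally compact and $\cU$
is separating, some $B\in\cU$ satisfies $K_j\subset\operatorname{int}(B)$ and
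$\overline B\subset V_j$. Both $\partial B$ and $A\triangle B$ lie in
$V_j\setminus K_j$. By Skorokhod's representation we may assume that
$\xi_n\to\xi$ a.s. On the event $\xi(V_j\setminus K_j)=0$ we then have
$\xi_n(B)=\xi(B)=\xi(A)$ for all large $n$, which proves the claim.
\end{proof}

A \emph{step function on} $B\in\hS$ is a measurable map $h:S\to[0,1]$ that takes
finitely many values and vanishes outside $B$. We put
$\lambda(h)=\int h\,d\lambda$. Let $\xi^*$ be the simple point process with the
same atoms as $\xi$, and define
\[
\xi[h]=\sum_{x\in\xi^*}J_x\,\xi(\{x\}),
\]
where, given $\xi$, the $J_x$ are independent Bernoulli variables with means
$h(x)$. Thus a multiple point is kept or deleted as a whole. The next lemma is
the key step.

\begin{lemma}\label{lem:thin}
For every point process $\xi$, every step function $h$ on $B\in\hS$ and $k\in\N$,
\[
\big|k\BP(\xi[h]=k)-\lambda(h)\BP(\xi[h]=k-1)\big|
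\le\sup_{A\in\hS,\,A\subset B}|\Delta_k(\xi,A)|.
\]
\end{lemma}

\begin{proof}
Fix a metric for $S$. For $n\in\N$, partition $B$ into finitely many Borel cells
of diameter at most $1/n$ on each of which $h$ is constant. The largest
$\lambda$-measure $c_n$ of a cell tends to zero. Otherwise cells of measure
bounded below would accumulate at a point of $\overline B$, which would be an
atom of $\lambda$.

Select each cell with probability equal to the value of $h$ on it, independently
of the other cells and of $\xi$, and let $A_n$ be the union of the selected
cells. Then $\lambda(A_n)$ has mean $\lambda(h)$ and variance at most
$c_n\lambda(B)$, so $\lambda(A_n)\to\lambda(h)$ in $L^1$. Given $\xi$, its
finitely many atoms in $B$ lie in different cells for large $n$, and then
$\xi(A_n)$ and $\xi[h]$ have the same conditional distribution. Hence $\xi(A_n)$
converges in distribution to $\xi[h]$, and
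\begin{multline*}
k\BP(\xi(A_n)=k)-\BE[\lambda(A_n)\one\{\xi(A_n)=k-1\}]\\
\longrightarrow k\BP(\xi[h]=k)-\lambda(h)\BP(\xi[h]=k-1).
\end{multline*}
By independence, the left-hand side is a convex combination of numbers
$\Delta_k(\xi,A)$ with $A\subset B$.
\end{proof}

\begin{proposition}\label{prop:char}
Let $k\in\N$ and let $\xi$ be a point process with $\Delta_k(\xi,A)=0$ for all
$A\in\hS$. Then $\xi$ is distributed as $\gamma$ in each of the following cases:
\begin{itemize}
\item[a)] $k=1$ and $\xi$ is simple;
\item[b)] $k=1$ and $\BE[\xi(A)]\le\lambda(A)$ for all $A\in\hS$;
\item[c)] $k\ge2$, $\lambda(S)=\infty$, $\xi$ is simple and $\xi(S)\ge k-1$ a.s.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi$ be simple, let $h$ be a step function and put
$G_h(s)=\BE[s^{\xi[h]}]$. For $p\in(0,1)$, the variable $\xi[ph]$ is distributed
as a binomial thinning of $\xi[h]$, so that
$\BP(\xi[ph]=j)=p^jG_h^{(j)}(1-p)/j!$. Lemma \ref{lem:thin} applied to $ph$ gives
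\begin{equation}\label{eq:ode}
G_h^{(k)}=\lambda(h)\,G_h^{(k-1)}\quad\text{on }(0,1).
\end{equation}
By comparison of coefficients, this is equivalent to
\begin{equation}\label{eq:rec}
j\BP(\xi[h]=j)=\lambda(h)\BP(\xi[h]=j-1),\qquad j\ge k.
\end{equation}
Now fix $A\in\hS$, put $a=\lambda(A)$ and let $G$ be the generating function of
$\xi(A)$.

In case a), \eqref{eq:ode} with $h=\one_A$ reads $G'=aG$. Since $G(1)=1$, we get
$G(0)=e^{-a}$, and R\'enyi's theorem applies.

In case b), let $N=\xi^*(A)$ and let $N_1$ be the number of atoms of mass one in
$A$. Lemma \ref{lem:thin} with $h=p\one_A$ yields
\[
\BE[N_1(1-p)^{N-1}]=a\,\BE[(1-p)^N],\qquad p\in(0,1).
\]
Letting $p\to0$ gives $\BE[N_1]=a\ge\BE[\xi(A)]$, whence $N_1=\xi(A)$ a.s. So
$\xi$ is simple and we are in case a).

In case c), take $B_n\in\hS$ with $A\subset B_n\uparrow S$ and
$b_n:=\lambda(B_n\setminus A)\ge1$. Then $b_n\to\infty$. By \eqref{eq:rec} there
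are constants $c_n$ with
\[
\BP(\xi(B_n)=j)=c_n\BP(\gamma(B_n)=j),\qquad j\ge k-1.
\]
They are bounded because $c_n\le1/\BP(\gamma(B_n)\ge k-1)$. Moreover,
$\BP(\xi(B_n)\le k-2)\to0$ by assumption. The weak law of large numbers for
$\gamma(B_n)$ therefore carries over to $\xi(B_n)$, and
$\xi(B_n\setminus A)/b_n\to1$ in probability. The step functions
$h_n=\one_A+b_n^{-1}\one_{B_n\setminus A}$ satisfy $\lambda(h_n)=a+1$ and
\[
G_{h_n}(s)=\BE\Big[s^{\xi(A)}\Big(1-\frac{1-s}{b_n}\Big)^{\xi(B_n\setminus A)}\Big]
\longrightarrow e^{s-1}G(s),\qquad s\in[0,1].
\]
By the continuity theorem for generating functions, the coefficients converge as
well. So \eqref{eq:rec}, and with it \eqref{eq:ode}, holds for $e^{s-1}G(s)$ with
parameter $a+1$. It also holds for $G$ with parameter $a$. With $\partial=d/ds$
and $H=G'-aG$, these two equations read
\[
(\partial+1)^{k-1}H=0\qquad\text{and}\qquad\partial^{k-1}H=0.
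\]
By the second, $H$ is a polynomial. As $\partial+1$ is injective on polynomials,
the first gives $H=0$, and we conclude as in case a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (i), $\xi_n(B)$ converges in distribution to $\gamma(B)$ for $B\in\cU$.
The process $\gamma$ is simple, and it has infinitely many points if
$\lambda(S)=\infty$. This gives the other statements.

Conversely, assume (ii), (iii) or (iv), and put $k=1$ in the first two cases.
Every set in $\hS$ lies in a set from $\cU$, so the sequence is relatively
compact in distribution. Let $\xi$ be a limit point. Lemma \ref{lem:transfer},
applied along the subsequence, shows that $\Delta_k(\xi,A)=0$ for all $A\in\hS$.
Under (ii) it also gives $\BE[\xi(A)\one\{\xi(A)\le\ell\}]\le\lambda(A)$ for all
$\ell$, hence $\BE[\xi(A)]\le\lambda(A)$. By Proposition \ref{prop:char}, $\xi$
is distributed as $\gamma$, which proves (i).
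\end{proof}

We prepare the proof of Theorem \ref{thm:rate} with two lemmas. Write
$a=\lambda(B)$.

\begin{lemma}\label{lem:pgf}
For all sufficiently small $\varepsilon$, depending only on $a$, the following
holds with $\delta=\varepsilon e^{3\sqrt L}$. If $\xi\in\mathcal P_\varepsilon$
and $h$ is a step function on $B$, then
\[
\BP(\xi(B)\ne\xi^*(B))\le\delta\qquad\text{and}\qquad
\Big|\BE\prod_{x\in\xi^*}(1-h(x))-e^{-\lambda(h)}\Big|\le\delta.
\]
\end{lemma}

\begin{proof}
Let $N=\xi^*(B)$, let $N_1$ be the number of atoms of mass one in $B$, and put
$w=\BE[N-N_1]$. For $p\in[0,1]$ define
\[
F(p)=\BE\prod_{x\in\xi^*}(1-ph(x)),\qquad
U(p)=\BE\sum_{x:\,\xi(\{x\})=1}h(x)\prod_{y\in\xi^*,\,y\ne x}(1-ph(y)).
\]
Then $\BP(\xi[ph]=0)=F(p)$ and $\BP(\xi[ph]=1)=pU(p)$. Both $U$ and $\lambda(h)F$
take values in $[0,a+1]$, so Lemma \ref{lem:thin} gives
\begin{equation}\label{eq:UF}
|U(p)-\lambda(h)F(p)|\le\min\{\varepsilon/p,\,a+1\}.
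\end{equation}
Since $\BE[N]<\infty$, $F$ is continuously differentiable, and
$0\le-F'-U\le w$. Integrating the derivative of $e^{p\lambda(h)}F(p)$ and using
$F(0)=1$, we obtain for small $\varepsilon$
\begin{equation}\label{eq:F}
\begin{split}
|F(p)-e^{-p\lambda(h)}|&\le\int_0^p|F'(s)+\lambda(h)F(s)|\,ds\\
&\le\varepsilon\Big(1+\log\frac{a+1}{\varepsilon}\Big)+wp\le2\varepsilon L+wp.
\end{split}
\end{equation}
As $\BP(\xi(B)\ne\xi^*(B))\le w$, it remains to show that
$2\varepsilon L+w\le\delta$.

Take $h=\one_B$, so that $U(p)=\BE[N_1(1-p)^{N-1}]$. By \eqref{eq:UF} and
\eqref{eq:F},
\begin{equation}\label{eq:U}
|U(p)-ae^{-ap}|\le\varepsilon/p+2a\varepsilon L+awp.
\end{equation}
Let $r=\lceil\sqrt L\rceil$ and $\tau=4^{-r}$. The $r$-th derivative of each
function $(1-p)^j$, $j\in\N_0$, has sign $(-1)^r$ or vanishes on $[0,1]$. Hence
\[
\sum_{i=0}^r(-1)^i\binom ri U(i\tau)\ge0,
\]
whereas the same sum for $ae^{-ap}$ equals $a(1-e^{-a\tau})^r\le a(a\tau)^r$. We
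subtract the two sums and use \eqref{eq:U} for $i\ge1$ to get
\[
a-U(0)\le a(a\tau)^r+2^r(\varepsilon/\tau+2a\varepsilon L+awr\tau).
\]
On the other hand, $\xi(B)\ge N_1+2(N-N_1)$ and $U(0)=\BE[N_1]$ imply
$2w\le\varepsilon+a-U(0)$. For small $\varepsilon$ we have $2^rar\tau\le1$ and
$a(a\tau)^r\le e^{-r^2}\le\varepsilon$. Therefore
$w\le\varepsilon(2+8^r+2^{r+1}aL)$, and the claim follows from $\log8<3$.
\end{proof}

The next lemma passes from generating functions to distributions. Chebyshev
polynomials are a customary tool for inversion problems of this type; see e.g.\
\cite{WY}. For a polynomial $P$ let $\|P\|$ be the sum of the absolute values of
its coefficients. This norm is submultiplicative, and $\|P\|=|P(-1)|$ if all
roots of $P$ are non-negative reals. Let $T_K$ be the Chebyshev polynomial for
$[0,1]$, given by $T_K((1+\cos\theta)/2)=\cos(K\theta)$, and put
$\rho=3+2\sqrt2$. For $K\ge1$ the leading coefficient of $T_K$ is $2^{2K-1}$.
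Moreover, $|T_K'|\le2K^2$ on $[0,1]$ and
\begin{equation}\label{eq:cheb}
\|T_K\|=|T_K(-1)|=(\rho^K+\rho^{-K})/2\in[\rho^K/2,\rho^K].
\end{equation}

\begin{lemma}\label{lem:invert}
Let $X$ be an $\N_0$-valued random variable with
$|\BE[s^X]-e^{a(s-1)}|\le\delta$ for $s\in[0,1]$, and let $K\in\N$ satisfy
$\BP(\Po(a)\ge K)\le\delta$. Then
\[
d_{TV}(X,\Po(a))\le5(K+1)\rho^K\delta.
\]
\end{lemma}

\begin{proof}
Put $\pi_j=\BP(\Po(a)=j)$ and
\[
D(s)=\BE[s^X]-\sum_{j<K}\pi_js^j=\sum_{j\ge0}d_js^j.
\]
Then $|D|\le2\delta$ on $[0,1]$, $d_j\ge0$ for $j\ge K$, and
\begin{equation}\label{eq:tv}
d_{TV}(X,\Po(a))=\sum_{j\ge0}(\pi_j-\BP(X=j))_+\le\delta+\sum_{j<K}|d_j|.
\end{equation}
Let $x_i=(1+\cos(i\pi/K))/2$ for $i=0,\dots,K$, and
$\omega(s)=\prod_{i=0}^K(s-x_i)$. We have $T_K(x_i)=(-1)^i$, which is also the
sign of $\omega'(x_i)$. So the leading coefficient in Lagrange's formula for
$T_K$ is $\sigma:=\sum_i1/|\omega'(x_i)|=2^{2K-1}$. The roots $y_1>\dots>y_K$ of
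$T_K$ satisfy $x_i<y_i$, whence
\begin{equation}\label{eq:omega}
\sigma\|\omega\|=\sigma\prod_{i=0}^K(1+x_i)\le2\sigma\prod_{i=1}^K(1+y_i)
=2\|T_K\|\le2\rho^K.
\end{equation}

Write $s^j=P_j(s)+\omega(s)Q_j(s)$ with $\deg P_j\le K$, so that $P_j$
interpolates $s^j$ at $x_0,\dots,x_K$. Then $P=\sum_jd_jP_j$ interpolates $D$.
Since $\|\omega(s)/(s-x_i)\|\le\|\omega\|$, Lagrange's formula gives
$\|P\|\le2\delta\sigma\|\omega\|$.

Define $e_n$ by $\sum_{n\ge0}e_nz^n=\prod_{i=0}^K(1-x_iz)^{-1}$. This sequence is
non-negative, and it is non-decreasing because $x_0=1$. For $j\ge K$, comparing
polynomial parts and coefficients of $s^{-1}$ in the expansion
$s^j/\omega(s)=\sum_ne_ns^{j-K-1-n}$ at infinity shows that
\[
Q_j(s)=\sum_{n=0}^{j-K-1}e_ns^{j-K-1-n}\qquad\text{and}\qquad
e_{j-K}=\sum_{i=0}^K\frac{x_i^j}{\omega'(x_i)}.
\]
For $j<K$, both $Q_j$ and the last sum vanish. Thus all coefficients of $Q_j$ lie
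in $[0,e_{j-K}]$, and
\[
\sum_{j\ge K}d_je_{j-K}=\sum_{i=0}^K\frac{D(x_i)}{\omega'(x_i)}\le2\delta\sigma.
\]
Let $[\,\cdot\,]$ denote the part of a polynomial of degree less than $K$. Then
$\|[\omega Q_j]\|\le\|\omega\|\,\|[Q_j]\|\le K\|\omega\|e_{j-K}$ and
\[
\sum_{j<K}d_js^j=[P]+\sum_{j\ge K}d_j[\omega Q_j].
\]
Since $d_j\ge0$ for $j\ge K$, we conclude with \eqref{eq:omega} that
\[
\sum_{j<K}|d_j|\le2\delta\sigma\|\omega\|(1+K)\le4(K+1)\rho^K\delta.
\]
Together with \eqref{eq:tv}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\delta=\varepsilon e^{3\sqrt L}$ and let $K\in\N$ be minimal with
$a^K/K!\le\delta$. Then $\BP(\Po(a)\ge K)\le\delta$, and $K=(1+o(1))L/\log L$ by
Stirling's formula. Lemma \ref{lem:pgf} with $h=(1-s)\one_B$ and Lemma
\ref{lem:invert} give
\[
d_{TV}(\xi^*(B),\gamma(B))\le\beta:=5(K+1)\rho^K\delta
=\varepsilon\exp\big((\kappa+o(1))L/\log L\big).
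\]
As $\xi$ and $\xi^*$ agree on $B$ with probability at least $1-\delta$, this is
the upper bound in \eqref{eq:rate}.

For \eqref{eq:fdd} let $X=(\xi^*(B_i))_{i\le m}$ and $Z=(\gamma(B_i))_{i\le m}$.
By Lemma \ref{lem:pgf} with $h=\sum_i(1-s_i)\one_{B_i}$, their generating
functions differ by at most $\delta$ on $[0,1]^m$. For either vector, the sum of
the entries is at least $K$ with probability at most $\beta+\delta$. So the
polynomial
\[
P(s)=\sum_{\alpha\in\N_0^m,\,|\alpha|<K}\big(\BP(X=\alpha)-\BP(Z=\alpha)\big)s^\alpha
\]
is bounded by $3\beta$ on $[0,1]^m$. It is a linear combination of the at most
$K^m$ products $\prod_iT_{\alpha_i}(s_i)$ with $|\alpha|<K$, and by orthogonality
the coefficients are bounded by $2^m\cdot3\beta$. Now \eqref{eq:cheb} and the
argument for \eqref{eq:tv} yield
$d_{TV}(X,Z)\le\delta+\|P\|\le\delta+3(2K)^m\rho^K\beta$, which implies
\eqref{eq:fdd}.

For the lower bound in \eqref{eq:rate}, redefine $K=\lfloor L/\log L\rfloor$ and
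put
\[
D(s)=c(1-s)^2T_K(s),\qquad c=\frac{\varepsilon}{2K^2+2+a}.
\]
By \eqref{eq:cheb}, $2c\rho^K\le\|D\|=|D(-1)|\le\varepsilon\rho^K$. For
$j\le K+2$ we have
\[
-\log\BP(\Po(a)=j)\le K\log K+O(K)\le L-K\log\log L+O(K),
\]
so these probabilities exceed $\varepsilon\rho^K$ for small $\varepsilon$. Since
$D(1)=D'(1)=0$, it follows that $G(s)=e^{a(s-1)}+D(s)$ is the generating function
of a random variable $N$ with mean $a$. Given $N$, let $\xi$ consist of $N$
independent points with distribution $\lambda(\cdot\cap B)/a$. If $A\subset B$
and $p=\lambda(A)/a$, then $\BP(\xi(A)=0)=G(1-p)$ and $\BP(\xi(A)=1)=pG'(1-p)$.
Thus
\[
|\Delta_1(\xi,A)|=p\,|D'(1-p)-aD(1-p)|\le c(2+2K^2+a)=\varepsilon.
\]
Hence $\xi\in\mathcal P_\varepsilon$, and
$d_{TV}(\xi(B),\gamma(B))=\|D\|/2\ge c\rho^K$ is of the required order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:input}]
By the Mecke equation in the Poisson case, and by exchangeability in the binomial
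case, the integral in \eqref{eq:input} equals $\BP(\xi_t(B)=1)$. Apply Theorem
\ref{thm:main} and Remark \ref{rem:mean} along an arbitrary sequence
$t_n\to\infty$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $S=\R$, and $\cU$ consists of the finite unions of bounded open
intervals. Let $\mu$ be a locally finite measure on $\R^d$ with density $f$, and
let $W$ be a Borel set with $0<\mu(W)<\infty$. We consider \eqref{eq:xi} with
$U_t=W$, omitting terms with $g_t=\infty$. Here $\zeta_t$ is a Poisson process
$\eta_t$ with intensity measure $t\mu$ or, if $\mu(\R^d)=1$ and $t=n\in\N$,
consists of the first $n$ terms of an i.i.d.\ sequence $X_1,X_2,\dots$ with
distribution $\mu$. We write $\bB(x,r)$ for the open ball and $k_d$ for the
volume of the unit ball.

Binomial input will be reduced to Poisson input by the usual coupling, in which
$\eta_n$ consists of $X_1,\dots,X_N$ for an independent $N=\Po(n)$. With
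$n_\pm=n\pm\lceil n^{2/3}\rceil$, Chebyshev's inequality gives
$\BP(n_-\le N\le n_+)\to1$.

We check \eqref{eq:input} with the following lemma. Its error terms are the
familiar ones from the Chen-Stein method \cite{AGG,BSY}. The gain in generality
in this section comes from estimating them at Lebesgue points of $f$ only.

\begin{lemma}\label{lem:local}
Let $\zeta_t=\eta_t$ and $B\in\cU$ with $M_t(B)<\infty$. Put
$I(x,\nu)=\one\{g_t(x,\nu+\delta_x)\in B\}$, and suppose that, for some $r>0$,
$I(x,\nu)=I(x,\nu|_{\bB(x,r)})$ for all $x\in W$ and all simple locally finite
$\nu$ with $\nu(\{x\})=0$. Then
\[
|\BP(\xi_t(B)=1)-M_t(B)\BP(\xi_t(B)=0)|\le b_1+b_2,
\]
where
\begin{align*}
b_1&=t^2\int_W\int_{W\cap\bB(x,2r)}\BE[I(x,\eta_t)]\,\BE[I(y,\eta_t)]\,d\mu(y)\,d\mu(x),\\
b_2&=t^2\int_W\int_{W\cap\bB(x,2r)}\BE[I(x,\eta_t+\delta_y)I(y,\eta_t+\delta_x)]\,d\mu(y)\,d\mu(x).
\end{align*}
\end{lemma}

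\begin{proof}
Let $Z_x$ be the number of $y\in\eta_t\cap W$ with $\|y-x\|\ge2r$ and
$g_t(y,\eta_t)\in B$. It is determined by the points outside $\bB(x,r)$. So it is
independent of $I(x,\eta_t)$ and does not change when $x$ is added. Put
$J=t\int_W\BE[I(x,\eta_t)]\BP(Z_x=0)\,d\mu(x)$. A union bound over the points of
$\eta_t\cap W$ in $\bB(x,2r)$ and the Mecke equation show that the integral in
\eqref{eq:input}, which is $\BP(\xi_t(B)=1)$, lies in $[J-b_2,J]$. In the same
way, $M_t(B)\BP(\xi_t(B)=0)$ lies in $[J-b_1,J]$.
\end{proof}

\subsection{Inradii and nearest neighbor balls for arbitrary densities}\label{sec:nn}

Fix $m\in\N$. For $x\in\nu$ let $R_m(x,\nu)$ be the distance from $x$ to its
$m$-th nearest neighbor in $\nu$, with $R_m=\infty$ if there is none. The
inradius of the Voronoi cell of $x$ is $R_1(x,\nu)/2$. Put
\[
g_t(x,\nu)=t\mu\big(\bB(x,R_m(x,\nu))\big)-a_t,
\]
where $a_t=\log t+(m-1)\log\log t-\log((m-1)!)$.

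\begin{theorem}\label{thm:nn}
For every density $f$, and for Poisson as well as binomial input, $\xi_t$
converges in distribution to a Poisson process whose intensity measure is given
by $\lambda((u,\infty))=\mu(W)e^{-u}$, $u\in\R$. Moreover, $\xi_t((u,\infty))$
converges in distribution to $\Po(\mu(W)e^{-u})$ for every $u\in\R$.
\end{theorem}

For $m=1$ this extends \cite[Theorem 3.4]{PS}, where $W$ is compact and $f$ is
bounded and bounded away from zero near $W$. Binomial input with $W=\R^d$ and
$m=1$ is the setting of the problem in \cite{GHW}. For general $m$, Chenavier,
Henze and Otto \cite[Section 3]{CHO} asked whether their Poisson approximation
extends to densities that are not bounded away from zero. Theorem \ref{thm:nn}
shows that the limit does; we make no claim about their rate. The void
probabilities give the Gumbel law.

\begin{corollary}
If $\mu$ is any absolutely continuous probability measure on $\R^d$ and
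$\zeta_n=\sum_{i\le n}\delta_{X_i}$, then for $u\in\R$,
\[
\lim_{n\to\infty}\BP\Big(n\max_{i\le n}\mu\big(\bB(X_i,R_m(X_i,\zeta_n))\big)-a_n\le u\Big)
=e^{-e^{-u}}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:nn}]
We begin with Poisson input. Fix $u\in\R$ and let $t$ be large. Since
$r\mapsto\mu(\bB(x,r))$ is continuous, there is a largest $r_x$ with
$t\mu(\bB(x,r_x))=a_t+u$. Write $B_x=\bB(x,r_x)$. For $\nu$ not containing $x$,
we have $g_t(x,\nu+\delta_x)>u$ if and only if $\nu(\overline{B_x})\le m-1$.
Consequently, for every $x$,
\begin{equation}\label{eq:q}
t\BP(g_t(x,\eta_t+\delta_x)>u)=t\BP(\Po(a_t+u)\le m-1)=:q_t(u)\longrightarrow e^{-u}.
\end{equation}
By the Mecke equation, $M_t((u,\infty))=\mu(W)q_t(u)$, and so
$M_t(B)\to\lambda(B)$ for $B\in\cU$. Now fix $B\in\cU$ and choose $u<u'$ with
$B\subset(u,u')$. By Theorem \ref{thm:input}, the convergence of $\xi_t$ follows
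from
\begin{equation}\label{eq:goal}
\BP(\xi_t(B)=1)-M_t(B)\BP(\xi_t(B)=0)\longrightarrow0.
\end{equation}

Let $\delta>0$. By the theorems of Lebesgue on differentiation and of Egorov,
there are $j\in\N$ and a Borel set $W'\subset W$ with
$\mu(W\setminus W')\le\delta$ such that $1/j\le f\le j$ on $W'$ and
\begin{equation}\label{eq:leb}
\lim_{r\to0}\ \sup_{x\in W'}\ r^{-d}\int_{\bB(x,r)}|f(z)-f(x)|\,dz=0.
\end{equation}
Replace $W$ by $W'$, leaving $\eta_t$ and $g_t$ unchanged. Because \eqref{eq:q}
holds for every $x$, this alters $M_t(B)$ and both probabilities in
\eqref{eq:goal} by at most $\delta q_t(u)$. As $\delta$ is arbitrary, it suffices
to prove \eqref{eq:goal} for $W=W'$.

For all small $s$ and all $x\in W$ we then have
$k_ds^d/(2j)\le\mu(\bB(x,s))\le2jk_ds^d$. Define $r$ by
$r^d=4j\log t/(k_dt)$, and put $c=(16j^2)^{-1/d}$. For large $t$ and all
$x\in W$, it follows that $t\mu(\bB(x,r))\ge2\log t>a_t+u'$ and $cr\le r_x<r$. If
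$\nu$ has at least $m$ points in $\bB(x,r)$, restricting $\nu$ to this ball does
not change $g_t(x,\nu+\delta_x)$. Otherwise the value exceeds $u'$ both before
and after the restriction. So Lemma \ref{lem:local} applies, and
$b_1=O(\log t/t)$ by \eqref{eq:q}.

To bound $b_2$, fix $\theta\in(0,c)$. If $\|x-y\|<\theta r$, then $y\in B_x$, and
the integrand is at most
\[
\BP(\eta_t(B_x)\le m-2)=O(1/(t\log t)).
\]
Since $\mu(\bB(x,\theta r))\le8j^2\theta^d\log t/t$, these pairs contribute at
most $C\theta^d$, with $C$ independent of $\theta$ and $t$.

Now let $\theta r\le\|x-y\|<2r$. The integrand is symmetric, so we may assume
$r_y\ge r_x$. The open ball with radius $\theta r/2$ and center
\[
y+\Big(r_y-\frac{\theta r}{2}\Big)\frac{y-x}{\|y-x\|}
\]
lies in $B_y\subset\bB(y,r)$. It misses $B_x$, as its center has distance at
least $r_x+\theta r/2$ from $x$. By \eqref{eq:leb}, uniformly in $x$ and $y$,
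\[
t\mu(B_y\setminus B_x)\ge t\big(k_d(\theta r/2)^d/j-o(r^d)\big)\ge c_\theta\log t
\]
for some $c_\theta>0$ and large $t$. Hence the integrand is at most
\[
\BP(\eta_t(B_x)\le m-1)\,\BP(\eta_t(B_y\setminus B_x)\le m-1)
=O\big(t^{-1-c_\theta}(\log t)^{m-1}\big),
\]
and these pairs contribute $O(t^{-c_\theta}(\log t)^m)$. Letting $t\to\infty$ and
then $\theta\to0$ shows that $b_2\to0$, which proves \eqref{eq:goal}.

We return to the original $W$. Since $M_t([u',\infty))\to\mu(W)e^{-u'}$ is
arbitrarily small for large $u'$, the convergence of $\xi_t((u,u'))$ implies that
of $\xi_t((u,\infty))$.

For binomial input put $\varphi_x(y)=\mu(\bB(x,\|y-x\|))$. Then $\varphi_x(X_1)$
is uniform on $[0,1]$, and $\mu(\bB(x,R_m(x,\nu)))$ is the $m$-th smallest of the
numbers $\varphi_x(y)$, $y\in\nu$, $y\ne x$. For $i\le n_+$ let $V_i$ be the
$m$-th smallest of the numbers $\varphi_{X_i}(X_l)$ with $l\le n_-$, $l\ne i$.
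For $v\in(0,1)$,
\[
\BP(V_i>v)\le\sum_{l=0}^{m-1}(nv)^le^{-v(n_--m)}.
\]
This is $O(1/n)$ for $v=v_n:=(a_n+u)/n$ and $O(n^{-2})$ for $v=3\log n/n$, so
$\BE[V_i\one\{V_i>v_n\}]=O(n^{-2}\log n)$. Therefore the probability that
$V_i>v_n$ for some $i\in(n_-,n_+]$ is $O(n^{-1/3})$. The probability that
$V_i>v_n$ and $\varphi_{X_i}(X_l)<V_i$ for some $i\le n_-<l\le n_+$ is
$O(n^{-1/3}\log n)$. Outside these two events, the points in $(u,\infty)$
produced by $g_n$ are the same for all sample sizes in $[n_-,n_+]$. Thus the
binomial and Poisson versions of $\xi_n$ agree on $(u,\infty)$ with probability
tending to one.
\end{proof}

\subsection{Circumscribed radii for discontinuous densities}\label{sec:circ}

For $x\in\nu$ let $C(x,\nu)\in(0,\infty]$ be the supremum of the distances from
$x$ to the points of its Voronoi cell. As in \cite{CC,PS}, let $p_{d+1}>0$ be the
probability that $C(0,\delta_0+\sum_{i\le d+1}\delta_{Y_i})\le1$ for independent
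uniform points $Y_1,\dots,Y_{d+1}$ in $\bB(0,2)$. Put
\[
g_t(x,\nu)=s_t\,\mu\big(\bB(x,C(x,\nu))\big),\qquad
s_t=\Big(\frac{2^{d(d+1)}p_{d+1}}{(d+1)!}\,t^{d+2}\Big)^{1/(d+1)}.
\]

\begin{theorem}\label{thm:circ}
Assume that $0<f_-\le f\le f_+<\infty$ on $W+\bB(0,r_0)$ for some constants
$f_-$, $f_+$ and $r_0>0$. For Poisson as well as binomial input, $\xi_t$
converges in distribution to a Poisson process on $[0,\infty)$ whose intensity
measure is given by $\lambda([0,v])=\mu(W)v^{d+1}$, $v\ge0$.
\end{theorem}

This is \cite[Theorem 3.8]{PS} if the input is Poisson, $f$ is continuous and $W$
is compact and convex. The densities in \cite[Theorem 3.9]{PS} also satisfy our
assumption, so the bounds given there can be replaced by a Weibull limit. The
reduction to cells with $d+1$ neighbors in the proof follows \cite{CC,PS}.

\begin{proof}
We use two geometric facts. First, points at distance more than $2s$ from $x$
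influence neither the event $C(x,\nu)\le s$ nor the cell on this event. Indeed,
their bisectors with $x$ miss $\overline{\bB(x,s)}$, and cells are convex.
Second, if a finite configuration has a bounded cell, then its convex hull is
full-dimensional and has at least $d+1$ vertices, whose cells are unbounded.

Consider Poisson input. Let $B\in\cU$ with $B\subset(-u,u)$, define $r$ by
$s_tf_-k_d(r/3)^d=u$, and put $w=tr^d=O(t^{-1/(d+1)})$. Let $t$ be so large that
$3r<r_0$. For $x\in W$, $g_t(x,\nu)<u$ forces $C(x,\nu)<r/3$. By the first fact,
Lemma \ref{lem:local} applies. By the second, $I(x,\eta_t)=1$ requires
$\eta_t(\bB(x,r))\ge d+1$. If $\|x-y\|<2r$ and
$I(x,\eta_t+\delta_y)I(y,\eta_t+\delta_x)=1$, then both $x$ and $y$ have bounded
cells in the restriction of $\eta_t+\delta_x+\delta_y$ to $\bB(x,3r)$, so
$\eta_t(\bB(x,3r))\ge d+1$. These events have probability $O(w^{d+1})=O(1/t)$,
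uniformly in $x\in W$. Hence $b_1=O(r^d)$ and $b_2=O(w)$ tend to zero.

It remains to find the limit of $M_t$. Let $0<v<u$, let $x\in W$ be a Lebesgue
point of $f$, and define $r_x<r/3$ by $s_t\mu(\bB(x,r_x))=v$. Then
$f(x)k_dr_x^d\sim v/s_t$, and $g_t(x,\nu)\le v$ if and only if $C(x,\nu)\le r_x$.
We have $t\BP(\eta_t(\bB(x,r))\ge d+2)=O(w)$. If $\eta_t$ has exactly $d+1$
points in $\bB(x,r)$ and $C(x,\eta_t+\delta_x)\le r_x$, then by the two facts all
of them lie within distance $2r_x$ of $x$. So, up to an error $O(w)$,
$t\BP(g_t(x,\eta_t+\delta_x)\le v)$ equals
\[
\frac{t^{d+2}e^{-t\mu(\bB(x,r))}}{(d+1)!}\int_{\bB(x,2r_x)^{d+1}}
\one\Big\{C\Big(x,\delta_x+\sum_{i=1}^{d+1}\delta_{z_i}\Big)\le r_x\Big\}
\prod_{i=1}^{d+1}f(z_i)\,dz.
\]
As $f$ is bounded and $x$ is a Lebesgue point, replacing each $f(z_i)$ by $f(x)$
changes the integral by $o(r_x^{d(d+1)})$. By scaling, the expression is
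therefore asymptotic to
\[
\frac{t^{d+2}p_{d+1}}{(d+1)!}\big(2^df(x)k_dr_x^d\big)^{d+1}\longrightarrow v^{d+1}.
\]
Since $t\BP(g_t(x,\eta_t+\delta_x)\le v)$ is bounded uniformly in $x\in W$,
dominated convergence gives $M_t([0,v])\to\mu(W)v^{d+1}$. The limit is continuous
in $v$ and vanishes at $0$, so $M_t(B)\to\lambda(B)$. Theorem \ref{thm:input}
completes the Poisson case.

For binomial input, suppose that $n_-\le N\le n_+$ and that the two versions of
$\xi_n$ differ on $(-u,u)$. Then some ball $\bB(X_i,r)$ with $i\le n_+$ and
$X_i\in W$ contains $d+2$ of the points $X_1,\dots,X_{n_+}$, including $X_i$, at
least one of which has index greater than $n_-$. By a union bound this has
probability $O(n^{2/3}n^{d+1}r^{d(d+1)})=O(n^{-1/3})$, which finishes the proof.
\end{proof}

\end{document}
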